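\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{question}[thm]{Open Question}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vare}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\diam}{\operatorname{Diam}}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\area}{\operatorname{Area}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\capa}{\operatorname{Cap}}

\begin{document}

\title[Inner Regions with Induced Length Metrics]{Inner Regions of Open Riemannian Manifolds with their Induced Length Metrics}
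\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Perales and Sormani proved a Gromov-Hausdorff compactness theorem for the inner regions of open Riemannian manifolds, and Xu extended it to collapsing sequences with any lower Ricci bound. Both theorems bound the diameter in the induced length metric but give convergence only in the restricted metric. Under Xu's hypotheses we obtain convergence in the induced length metric: at every distance from the boundary in dimension two, at almost every distance in dimension three, and at almost every distance away from a set of codimension two in higher dimensions. For surfaces we also remove the diameter bound from the theorem of Perales and Sormani. Examples show that the results for surfaces fail from dimension three on, and that the three dimensional result fails from dimension five on. Dimension four is left open.
\end{abstract}

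\maketitle

\section{Introduction}

Gromov's compactness theorem for closed manifolds with Ricci curvature bounded below \cite{Gromov} fails for manifolds with boundary. Perales and Sormani \cite{PS} recovered it by staying away from the boundary. For a connected open Riemannian manifold $M$ with length metric $d_M$ and metric completion $\bar M$, they set $\partial M=\bar M\setminus M$ and
\be
M^\delta=\{x\in M:\ d_M(x,\partial M)>\delta\}.
\ee
An open set $W\subset M$ carries both the restricted metric $d_M$ and the induced length metric $d_W\ge d_M$, which is infinite between different components. Their main theorem concerns $m$ dimensional manifolds with $\Ric\ge0$ such that
\be\label{V-theta}
\vol(M)\le V,\qquad \vol(B(q,\delta))\ge\theta\delta^m\ \text{ for some } q\in M^\delta,
\ee
and
\be\label{diam}
\diam(M^\delta,d_{M^\delta})\le D.
\ee
It says that for any sequence of such manifolds, a subsequence of the $(M_j^\delta,d_{M_j})$ converges in the Gromov-Hausdorff sense. Xu \cite[Section 1.3]{Xu} removed (\ref{V-theta}) and allowed any lower Ricci bound.

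In both theorems the hypothesis concerns $d_{M^\delta}$ while the conclusion concerns $d_M$. Compactness for length metrics is known under further control of the boundary: bounds on its second fundamental form in Wong \cite{Wong}, compactness of the boundaries in Perales \cite{Perales}, and uniform approximation of the domain from inside in Xu \cite{Xu}. Inner regions need not have such control. So we ask whether they converge in their own length metrics, and whether (\ref{diam}) is needed once (\ref{V-theta}) holds. Two examples limit what can be true.

\begin{ex}\label{intro-flat}
For each $m\ge3$ there is a bounded domain $M\subset\E^m$ satisfying (\ref{V-theta}) and (\ref{diam}) with $\delta=1$, such that $(M^1,d_{M^1})$ is not totally bounded. For $m\ge5$ one can arrange that $(M^t,d_{M^t})$ is bounded but not totally bounded for every $t$ in an interval $[1,t_0)$. See Examples~\ref{ex-one-level} and~\ref{ex-all-levels}.
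\end{ex}

\begin{ex}\label{intro-cusp}
For each $m\ge3$ there is an open manifold with $\Ric\ge0$, finite volume and diameter at most $2$, whose inner regions $M^\delta$, $\delta<1$, are connected but not totally bounded, even for $d_M$. See Example~\ref{ex-cusp}.
\end{ex}

\begin{defn}
Given $m\ge2$, $\kappa\ge0$ and $\delta,D>0$, let $\mathcal M^{m,\delta,D}_\kappa$ be the class of $m$ dimensional open manifolds with $\Ric\ge-(m-1)\kappa$ and $M^\delta\ne\emptyset$ that satisfy (\ref{diam}). For $Z\subset W$, $s>0$ and $\vare\in(0,\infty]$, define the intrinsic Hausdorff content
\be
\HH^s_\vare(Z,d_W)=\inf\Big\{\sum r_i^s:\ Z\subset\bigcup B_W(x_i,r_i),\ r_i\le\vare\Big\},
\ee
where $B_W$ denotes a ball of $(W,d_W)$.
\end{defn}

This is the class considered by Xu, so no volume bound or noncollapsing is assumed. As in \cite{PS}, convergence always refers to metric completions, and empty spaces converge to the empty space.

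\begin{thm}\label{main-thm}
Let $M_j$ be a sequence in $\mathcal M^{m,\delta,D}_\kappa$.
\begin{enumerate}
\item If $m=2$, a subsequence of the $(M_j^\delta,d_{M_j^\delta})$ converges in the Gromov-Hausdorff sense.
\item If $m=3$, then for almost every $t>\delta$ there is a subsequence along which the components $W$ of the $M_j^t$, with their metrics $d_W$, have uniformly bounded diameters and form a Gromov-Hausdorff precompact family.
\item Let $m\ge3$ and $s>m-2$. For almost every $t>\delta$ and every $\eta>0$ there are a subsequence and sets $Z_j\subset M_j^t$ with $\HH^s_\infty(Z_j,d_{M_j^t})\le\eta$ such that
\[
\big(M_j^t\setminus Z_j,\ \min\{d_{M_j^t},D\}\big)
\]
converges in the Gromov-Hausdorff sense. If $s>m-1$, this holds for every $t\ge\delta$.
\end{enumerate}
\end{thm}

For surfaces we can drop the diameter bound and keep the stronger conclusion.

\begin{thm}\label{surface-thm}
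Let $M_j$ be open surfaces with nonnegative curvature satisfying (\ref{V-theta}) at points $q_j$. Let $\Omega_j$ be the component of $M_j^\delta$ containing $q_j$. Then $\diam(\Omega_j,d_{\Omega_j})$ is bounded in terms of $\delta$, $V$ and $\theta$, and a subsequence of the $(\Omega_j,d_{\Omega_j})$ converges in the Gromov-Hausdorff sense.
\end{thm}

By Examples~\ref{intro-flat} and~\ref{intro-cusp}, Theorem~\ref{main-thm}(1) and Theorem~\ref{surface-thm} fail in every dimension $m\ge3$, and Theorem~\ref{main-thm}(2) fails in every dimension $m\ge5$. We have not been able to decide whether (2) holds when $m=4$ [Open Question~\ref{q-four}].

Both theorems rest on one estimate, valid in all dimensions [Theorem~\ref{content-thm}]. It bounds the $(m-1)$ dimensional intrinsic content of every inner region, and the $(m-2)$ dimensional intrinsic content of almost every inner region. A length space with bounded one dimensional content has bounded covering numbers, which explains the role of dimensions two and three.

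After a review in Section~\ref{sect-background}, we show in Section~\ref{sect-level} that almost every smoothed level set of the distance to the boundary has bounded total mean curvature. In Section~\ref{sect-mink} we prove a Minkowski inequality in a single, possibly collapsed, ball [Proposition~\ref{minkowski}]. It is a local and nonsharp counterpart of the inequality of Benatti, Fogagnolo and Mazzieri \cite{BFM} for complete manifolds with Euclidean volume growth. In Section~\ref{sect-main} we combine the two and prove Theorem~\ref{main-thm}. The covering argument there adapts the one Topping \cite{Topping} used to bound diameter by mean curvature. Deng \cite{Deng} has obtained an estimate of Topping's type under nonnegative Ricci curvature from an $L^2$ Michael-Simon inequality. We need an $L^1$ inequality instead, because our level sets have edges. Theorem~\ref{surface-thm} is proven in Section~\ref{sect-surfaces}, and the examples are built in Section~\ref{sect-examples}.

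The dependence on dimension recalls the work of Ferry \cite{Ferry} and Fu \cite{Fu}. They showed that almost every level set of the distance to a fixed closed set in $\E^2$ or $\E^3$ is a manifold, and Ferry showed that this fails in $\E^4$.

\section{Background}\label{sect-background}

In this section we fix notation and collect the comparison results we need. Until the end of Section~\ref{sect-main} we scale so that $\delta=1$, and we assume $\Ric\ge-(m-1)\kappa$. Unless stated otherwise, $C$ and $c$ are positive constants depending only on $m$ and the scaled $\kappa$.

\subsection{Balls and Exit Rays}

We write $\rho=d_M(\cdot,\partial M)$ and $v(x,r)=\vol(B(x,r))$. Balls $B(x,r)$ and tubular neighborhoods $T_r$ are taken with respect to $d_M$. If $r<\rho(x)$, then $\bar B(x,r)$ is compact and its points are joined to $x$ by minimizing geodesics. Hence the Laplacian and Bishop-Gromov comparison theorems apply in $B(x,\rho(x))$. In particular
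\be\label{BG}
v(x,r)\ge c\,(r/R)^m\,v(x,R)\qquad\text{for } r\le R\le\min\{1,\rho(x)\}.
\ee

If $\partial M\neq\emptyset$, every $x$ has an \emph{exit ray}. This is a unit speed geodesic $e:[0,\rho(x))\to M$ with $e(0)=x$ and $\rho(e(s))=\rho(x)-s$. To find one, minimize $\rho$ over the sphere of radius $\rho(x)/2$ and repeat. The resulting path is minimizing, so it has no corners.

We use Gromov's criterion \cite{Gromov}: a family of metric spaces with uniformly bounded diameters is precompact if, for each $\vare$, its members are covered by a uniformly bounded number of $\vare$ balls. We also use Vitali's lemma: a family of balls with bounded radii has a disjoint subfamily whose fivefold enlargements cover the union of the family.

\subsection{The Sobolev Inequality}

For $z\in M^{1/2}$ and $s\le1/20$, the segment inequality \cite[Theorem 2.11]{ChCo} gives the Poincar\'e inequality (see also \cite{Buser})
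\be\label{poincare}
\int_{B(z,s)}|\phi-\bar\phi|\le Cs\int_{B(z,2s)}|\nabla\phi|,
\ee
where $\bar\phi$ is the mean over $B(z,s)$. The following consequence is well known.

\begin{lem}\label{sobolev}
Suppose $\partial M\ne\emptyset$, $x\in M^1$ and $R\le1/200$, and let $v=v(x,R)$. If $\phi$ has bounded variation and compact support in $B(x,R)$, then
\be
\Big(\frac1v\int|\phi|^{\frac m{m-1}}\Big)^{\frac{m-1}m}\le\frac{CR}{v}\int|\nabla\phi|.
\ee
\end{lem}

\begin{proof}
By approximation and the coarea formula it suffices to treat the indicator of a smooth open set $F\subset B(x,R)$. Let $z\in F$, and let $e$ be an exit ray from $x$. The ball $B(z,4R)$ contains $B(e(2R),R)$, which misses $F$. So there are $c\le1/2$ and $s_z\le4R$ such that $F$ occupies exactly the fraction $1-c$ of $B(z,s_z)$. By (\ref{poincare}),
\[
v(z,s_z)\le Cs_z\area(\partial F\cap B(z,2s_z)).
\]
By (\ref{BG}), $s_z\le CR(\vol(F)/v)^{1/m}$. Vitali's lemma for the balls $B(z,2s_z)$ now gives $\vol(F)\le CR(\vol(F)/v)^{1/m}\area(\partial F)$.
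\end{proof}

\subsection{Compactness in the Restricted Metric}

For a nonempty union $\Omega$ of components of $M^\delta$, set
\be
\Theta(\Omega)=\sup_{x\in\Omega}\frac{\vol(T_{\delta/2}(\Omega))}{v(x,\delta/2)}.
\ee
If $\Theta(\Omega)$ is finite, then $(\Omega,d_M)$ is totally bounded by (\ref{BG}). The next lemma is a form of Xu's theorem.

\begin{lem}\label{theta-bound}
If $M\in\mathcal M^{m,1,D}_\kappa$, then $\Theta(M^1)\le C^{1+D}$.
\end{lem}

\begin{proof}
Fix $x\in M^1$. By (\ref{BG}), for each $y\in M^1$ the set $B(y,1/4)\cap M^1$ is covered by $C$ balls of radius $1/8$ centered in $M^1$. By induction, $B_{M^1}(x,n/8)$ is covered by $C^n$ such balls. So $T_{1/2}(M^1)$ is covered by $C^{1+D}$ balls $B(y,3/4)$ with $y\in M^1$. Applying (\ref{BG}) repeatedly along a curve in $M^1$ from $x$ to $y$ gives $v(y,3/4)\le C^{1+D}v(x,1/2)$.
\end{proof}

\section{Level Sets of the Distance to the Boundary}\label{sect-level}

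Here we smooth $\rho$, in the manner of Greene and Wu \cite{GW}, and estimate the level sets of the smoothed functions. The mean curvature $H$ is the sum of the principal curvatures. On the boundary of a domain it is taken with the sign that makes it positive for a Euclidean ball.

\begin{lem}\label{smoothing}
Suppose $\partial M\ne\emptyset$. Let $A\subset M^1$ be open and totally bounded for $d_M$, and let $G=T_{1/2}(A)$. There are smooth functions $\rho_k<\rho$ on $G$, converging uniformly to $\rho$, with $|\nabla\rho_k|\le2$, and a set $\mathcal T\subset\R$ of full measure consisting of regular values of all the $\rho_k$. The hypersurfaces $\Sigma_k^t=\{\rho_k=t\}$ have the following properties.
\begin{enumerate}
\item[(a)] For each $t\in\mathcal T$ there are numbers $\eta_k\to0$ such that every compactly supported Lipschitz function $\phi:G\to[0,1]$ satisfies
\be\label{trace}
\int_{\Sigma_k^t}\phi\le C\int_G(|\nabla\phi|+\phi)+\eta_k.
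\ee
In particular, $\limsup_k\area(\Sigma_k^t\cap A)\le C\vol(G)$.
\item[(b)] $\displaystyle\limsup_{k\to\infty}\int_\R\Big(\int_{\Sigma_k^t\cap A}|H|\Big)dt\le C\vol(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
The closure of $G$ is compact in $M$. If $e$ is an exit ray from $x\in G$ and $0<s\le1/8$, then $\rho(e(s))+d_M(e(s),\cdot)$ is smooth near $x$ and touches $\rho$ from above at $x$. Taking $s$ small shows that $\rho$ is locally semiconcave. By Alexandrov's theorem, $\rho$ has a second order Taylor expansion at almost every point. At such a point $|\nabla\rho|=1$ and $\Hess\rho(\nabla\rho,\nabla\rho)=0$, because $\rho\circ e$ is affine. Taking $s=1/8$, Laplacian comparison gives $\Delta\rho\le C$ there.

Define $\rho_k$ by mollifying $\rho$ in finitely many charts, patching with a partition of unity, and subtracting a small constant. For large $k$ we have $|\nabla\rho_k|\le2$. Semiconcavity gives $\Hess\rho_k\le C_M\,g$, where $C_M$ depends on $M$ and $A$ but not on $k$. Wherever $\rho$ has a second order expansion, the gradient and Hessian of $\rho_k$ converge to those of $\rho$.

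Let $\nu_k$ be a measurable unit vector field equal to $\nabla\rho_k/|\nabla\rho_k|$ where this is defined. Set
\[
N_k=\Hess\rho_k(\nu_k,\nu_k),\qquad P_k=\Delta\rho_k-N_k.
\]
The functions $N_k$, $P_k$ and $\Delta\rho_k$ are bounded above uniformly in $k$. Almost everywhere $N_k\to0$ and $\lim P_k=\lim\Delta\rho_k\le C$. By dominated convergence,
\be\label{dominated}
\int_G(\Delta\rho_k-C)^++\int_G(P_k-C)^++\int_GN_k^+\longrightarrow0.
\ee
The constant $C_M$ plays no further role.

Since $\vol\{|\nabla\rho_k|<1/2\}\to0$, the coarea formula lets us pass to a subsequence such that $\area(\Sigma_k^t\cap\{|\nabla\rho_k|<1/2\})\to0$ for almost every $t$. These values of $t$, with the critical values removed, form $\mathcal T$. For $t\in\mathcal T$,
\[
\int_{\Sigma_k^t}\phi|\nabla\rho_k|=\int_{\{\rho_k<t\}}\dv(\phi\nabla\rho_k)\le\int_G(2|\nabla\phi|+C\phi)+\int_G(\Delta\rho_k-C)^+,
\]
and (\ref{trace}) follows. Taking $\phi$ to be $\zeta=(1-4d_M(\cdot,A))^+$ gives the area bound.

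Finally, $|H||\nabla\rho_k|=|P_k|$ and $|P_k|=2P_k^+-\Delta\rho_k+N_k$. So the double integral in (b) is at most
\[
\int_G\zeta|P_k|\le\int_G(2P_k^++N_k^+)+\int_G\langle\nabla\zeta,\nabla\rho_k\rangle,
\]
and (b) follows from (\ref{dominated}).
\end{proof}

\section{A Minkowski Inequality in a Ball}\label{sect-mink}

In this section we bound total mean curvature from below. For a compact set $E\subset B(p,1)$, let $\capa(E)$ be the infimum of $\int|\nabla\phi|$ over Lipschitz functions $\phi:M\to[0,1]$ that equal $1$ on $E$ and have compact support in $B(p,4)$.

\begin{prop}\label{minkowski}
Given $m\ge3$ and $S,L\ge1$ there are $r_0,c_0>0$ with the following property. Suppose $\bar B(p,10)$ is compact and has $\Ric\ge-(m-1)$. Multiply the volume and area measures by a common positive constant, and suppose that with these measures
\be\label{sob-S}
\|\phi\|_{L^{m/(m-1)}}\le S\|\nabla\phi\|_{L^1}
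\ee
for all Lipschitz $\phi$ with compact support in $B(p,4)$. If $E\subset B(p,1)$ is a compact smooth domain, $0<r\le r_0$, and
\be
\area(\partial E)\le r^{m-1},\qquad \capa(E)\ge r^{m-1}/L,
\ee
then $\int_{\partial E}H^+\ge c_0\,r^{m-2}$.
\end{prop}

\begin{rmrk}
The freedom to multiply the measures by a constant is what allows collapse. The proof applies an identity of Reilly's type \cite{Reilly} to a capillary potential of $E$. The flux density of this potential is bounded on $\partial E$, and so only the first power of $H$ appears.
\end{rmrk}

\begin{proof}
In this proof $C$ and $c$ depend only on $m$, $S$ and $L$. We will choose $\lambda\ge1$ and then $r_0$, both in terms of $m$, $S$ and $L$. Put $h=\lambda r$.

\emph{Step 1: The potential.} Choose a smooth domain $O$ with $\bar B(p,3)\subset O$ and $\bar O\subset B(p,4)$, and let $N$ be the closure of $O\setminus E$. Given $\sigma,\eta\in(0,1)$, set
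\[
F(s)=\frac{s}{\sqrt{1+s^2}}+\sigma s.
\]
Let $\beta:\R\to[0,1]$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta,\infty)$. For a function $w$ write $X(w)=F(|\nabla w|)\nabla w/|\nabla w|$. We solve
\be\label{pde}
\dv X(w)=\beta(w)\ \text{ in } N,\qquad w=h\ \text{ on }\partial E,\qquad w=0\ \text{ on }\partial O.
\ee
This is the Euler-Lagrange equation of a strictly convex functional. It has smooth coefficients and a bounded right side, and it is uniformly elliptic because $F'$ and $F(s)/s$ lie in $[\sigma,2]$. So it has a solution $w\in C^\infty(N)$ \cite[Chapter 4]{LU}, and $0\le w\le h$ by the maximum principle.

Write $X=X(w)$, $\xi=|X|$, $s=|\nabla w|$ and $\nu=\nabla w/s$, where $\nu$ is any unit vector if $s=0$. Then
\be\label{nabla-X}
\nabla X=P\circ\Hess w,
\ee
where $P$ is symmetric, with eigenvalue $F'(s)$ on $\nu$ and $F(s)/s$ on $\nu^\perp$. Computing in an eigenbasis of $P$, we find that where $s>0$,
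\be\label{trace-square}
\tr(\nabla X\circ\nabla X)=\sum_{i,j}P_iP_jw_{ij}^2\ge\big(F'(s)w_{\nu\nu}\big)^2=(\partial_\nu\xi)^2.
\ee
The left side is nonnegative everywhere.

\emph{Step 2: Barriers.} We claim that if $h\le c$, then $w\le\eta$ outside $B(p,2)$. Let $y\in O\setminus B(p,2)$. If $w(y)>\eta$, then $w-\eta-h\,d_M(y,\cdot)^2$ has a positive interior maximum on $\bar B(y,1)\cap N$. At the maximum $\dv X=1$. On the other hand, (\ref{nabla-X}) and Laplacian comparison give $\dv X\le Ch$ there; at a cut point we use Calabi's smooth upper support functions. This proves the claim.

Next let $\ell$ be the distance to $\partial E$ in a collar $\{\ell\le\tau\}\subset N$, and put
\[
\underline w=h-\int_0^\ell F^{-1}\Big(2-\frac{u}{2\tau}\Big)du.
\]
Then $X(\underline w)=-(2-\ell/2\tau)\nabla\ell$. For small $\tau$, depending only on $E$, this field has divergence at least $1$. Since $F^{-1}(3/2)\ge1/(2\sigma)$, we can fix $\sigma$ so small that $\underline w\le0$ on $\{\ell=\tau\}$. The comparison principle gives $\underline w\le w$ in the collar. Hence, for every $\eta$,
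\be\label{inner}
\xi\le2\quad\text{on }\partial E.
\ee

Now let $\ell$ be the distance to $\partial O$ in a collar of width $\tau'$. Let $b=2\eta/\tau'$ and $\overline w=\int_0^\ell F^{-1}(b(2-u/\tau'))\,du$. For small $\tau'$, depending only on $O$, we have $\dv X(\overline w)\le0$. Since $F^{-1}(b)\ge b/2$, we also have $\overline w\ge\eta\ge w$ on $\{\ell=\tau'\}$. So $w\le\overline w$ in the collar, and
\be\label{outer}
\xi\le4\eta/\tau'\quad\text{on }\partial O.
\ee
From now on $\eta<\tau'/16$.

\emph{Step 3: Energy.} Integrate (\ref{pde}) against $1$ and against $w$, and use (\ref{inner}). This gives
\be\label{energy}
\int_N\beta(w)\le2r^{m-1},\qquad \int_N\xi|\nabla w|\le2hr^{m-1}=2\lambda r^m.
\ee
Everywhere $\xi\le2|\nabla w|$, and $|\nabla w|\le2\xi$ where $\xi\le1/2$. Therefore
\be\label{energy-2}
\int_N\xi^2+\vol\{\xi\ge1/4\}+\int_{\{\xi\le1/2\}}|\nabla w|^2+\int_{\{\xi>1/2\}}|\nabla w|\le C\lambda r^m.
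\ee

Let $\gamma=2(m-1)/(m-2)$ and $\phi=(w/h)^\gamma$, extended by $1$ on $E$ and by $0$ outside $O$. Define $z$, $I_1$ and $I_2$ by
\[
z\,r^m=\int\phi^{\frac m{m-1}},\qquad I_1=\int_{\{\xi>1/2\}}|\nabla\phi|,\qquad I_2=\int_{\{\xi\le1/2\}}|\nabla\phi|.
\]
Since $2(\gamma-1)=\gamma m/(m-1)$, (\ref{energy-2}) and the Cauchy-Schwarz inequality give
\[
I_1\le Cr^{m-1},\qquad I_2\le C\lambda^{-1/2}z^{1/2}r^{m-1}.
\]
By (\ref{sob-S}), $z^{(m-1)/m}\le C(1+z^{1/2})$. As $m\ge3$, this forces $z\le C$. We now fix $\lambda$ so large that $I_2\le r^{m-1}/(2L)$, and absorb $\lambda$ into the constants. Since $I_1+I_2\ge\capa(E)$, we obtain $I_1\ge r^{m-1}/(2L)$.

\emph{Step 4: The flux density must vary.} Choose a smooth function $f$ with $0\le f'\le8$, equal to $0$ on $[0,1/4]$ and to $1$ on $[1/2,\infty)$. By (\ref{outer}), the field $(1-\phi)f(\xi)X$ vanishes on $\partial N$. Using the divergence theorem and (\ref{energy-2}),
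\begin{align*}
\frac{I_1}2&\le\int_Nf(\xi)\langle X,\nabla\phi\rangle=\int_N(1-\phi)\big(f(\xi)\beta(w)+f'(\xi)\,\xi\,\partial_\nu\xi\big)\\
&\le Cr^m+Cr^{m/2}\Big(\int_{\{\xi\ge1/4\}}(\partial_\nu\xi)^2\Big)^{1/2}.
\end{align*}
For small $r_0$, this and (\ref{trace-square}) give
\be\label{lower}
\int_N\tr(\nabla X\circ\nabla X)\ge c\,r^{m-2}.
\ee

\emph{Step 5: The boundary term.} Every vector field satisfies
\[
\dv\big(\nabla_XX-(\dv X)X\big)=\tr(\nabla X\circ\nabla X)-(\dv X)^2+\Ric(X,X).
\]
Along $\partial N$ our field $X$ is normal. So if $n$ is the outward normal of $N$, then $\langle\nabla_XX-(\dv X)X,n\rangle=-\xi^2\dv_{\partial N}n$. Integrating, and using (\ref{inner})--(\ref{energy-2}),
\begin{align*}
\int_N\tr(\nabla X\circ\nabla X)&=\int_{\partial E}H\xi^2-\int_{\partial O}H\xi^2+\int_N\big(\beta(w)^2-\Ric(X,X)\big)\\
&\le4\int_{\partial E}H^++\Big(\frac{4\eta}{\tau'}\Big)^2\int_{\partial O}|H|+Cr^{m-1}.
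\end{align*}
Combine this with (\ref{lower}) and let $\eta\to0$. The proposition follows once $r_0$ is small.
\end{proof}

\section{Covering Inner Regions by Intrinsic Balls}\label{sect-main}

We now prove the content estimate and deduce Theorem~\ref{main-thm} from it.

\subsection{The Content Estimate}

\begin{thm}\label{content-thm}
Let $\Omega$ be a nonempty union of components of $M^1$ with $\Theta=\Theta(\Omega)<\infty$, and write $\Omega^t=\Omega\cap M^t$.
\begin{enumerate}
\item For every $t\ge1$ and $\vare\in(0,1]$,
\be
\HH^{m-1}_\vare(\Omega^t,d_{\Omega^t})\le C\Theta/\vare.
\ee
\item If $m\ge3$, there is a measurable $\Lambda:(1,\infty)\to[0,\infty]$ with $\int\Lambda\le C\Theta$ such that, for almost every $t>1$ and all $\vare\in(0,1]$,
\be
\HH^{m-2}_\vare(\Omega^t,d_{\Omega^t})\le C\Theta/\vare^2+\Lambda(t).
\ee
\end{enumerate}
\end{thm}

\begin{rmrk}
For $m\ge3$ the exponent $m-1$ in (1) cannot be lowered, even for domains in $\E^m$ [Example~\ref{ex-exponent}].
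\end{rmrk}

\begin{proof}
Let $G=T_{1/2}(\Omega)$. Multiply the volume and area measures by a constant so that $\vol(G)=\Theta$. By (\ref{BG}),
\be\label{v-lower}
v(x,r)\ge cr^m\qquad\text{for } x\in\Omega,\ r\le1.
\ee
If $\partial M=\emptyset$, then $\Omega^t=M$ is covered by $C\Theta\vare^{-m}$ balls of radius $\vare$, and we are done. So assume $\partial M\ne\emptyset$. It suffices to bound the contents $\HH_{5\vare}$ for $\vare\le c$.

Apply Lemma~\ref{smoothing} with $A=\Omega$. Fix $t$ and let $W=\Omega^t$. If $t>1$ lies in $\mathcal T$, then the sets $W_k=\Omega\cap\{\rho_k\ge t\}$ are compact smooth domains in $W$. Every compact subset of $W$ lies in $W_k$ for large $k$. The boundaries $\Sigma_k=\Omega\cap\Sigma_k^t$ satisfy $\limsup\area(\Sigma_k)\le C\Theta$. For any other $t\ge1$ we obtain domains with these three properties by choosing levels in $\mathcal T$ decreasing to $t$ and diagonalizing.

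For part (2), set $\Lambda_0(t)=\liminf_k\int_{\Sigma_k}|H|$ when $t\in\mathcal T$ and $t>1$. By Lemma~\ref{smoothing}(b) and Fatou's lemma, $\int\Lambda_0\le C\Theta$. When proving (2) we take such a $t$ with $\Lambda_0(t)<\infty$, and we pass to a subsequence realizing the lower limit.

Fix a nonprincipal ultrafilter on the indices $k$. For Borel sets $Y\subset W$ define, as limits along it,
\[
\mathcal A(Y)=\lim\area(\Sigma_k\cap Y),\qquad \mathcal Q(Y)=\lim\int_{\Sigma_k\cap Y}|H|.
\]
These are finitely additive, with $\mathcal A(W)\le C\Theta$ and, in part (2), $\mathcal Q(W)=\Lambda_0(t)$. Fix $x\in W$ and abbreviate $B_r=B_W(x,r)$ and $v(r)=v(x,r)$. Call the radii $2^{-i}\vare$, $i\ge0$, dyadic.

\emph{Step 1: Either $\vol(B_\vare)\ge c\,v(\vare)$, or $\mathcal A(B_r)\ge c\,v(r)/r$ for some dyadic $r$.}

Let $\alpha\in(0,1)$ be small. For small $r$ we have $B_r=B(x,r)$, so there is a largest dyadic $r$ with $\vol(B_r)\ge\alpha v(r)$. If $r=\vare$ we are done. Otherwise $\vol(B_{2r})<\alpha v(2r)$. Consider the function equal to $\min\{1,(2-d_W(x,\cdot)/r)^+\}$ on $W_k$ and to $0$ elsewhere. Its total variation is at most
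\[
\vol(B_{2r})/r+\area(\Sigma_k\cap B_{2r}).
\]
Apply Lemma~\ref{sobolev} to it with $R=3r$ and take the limit in $k$. Using (\ref{BG}), we get
\[
\alpha^{\frac{m-1}m}\le C\alpha+C\,r\,\mathcal A(B_{2r})/v(2r).
\]
Fixing $\alpha$ small gives the second alternative at radius $2r$.

\emph{Step 2: In part (2), the second alternative of Step 1 implies that either $\mathcal A(B_\vare)\ge c\,v(\vare)/\vare$, or $\mathcal Q(B_r)\ge c\,v(r)/r^2$ for some dyadic $r$.}

Let $\alpha$ be a new small number, below the constant obtained in Step 1. Let $r$ be the largest dyadic radius with $\mathcal A(B_r)\ge\alpha v(r)/r$. If $r=\vare$ we are done, so assume $r<\vare$. Rescale lengths so that $4r$ becomes $1$, and normalize the measures so that $B(x,1)$ has volume $1$. Since $\vare\le c$, the ball $\bar B(x,10)$ is a compact subset of $G$ with $\Ric\ge-(m-1)$. By Lemma~\ref{sobolev}, (\ref{sob-S}) holds with $p=x$ and $S=C$.

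By the choice of $r$ and (\ref{BG}), for all $k$ in some member of the ultrafilter,
\[
\area(\Sigma_k\cap B_{1/4})\ge c\alpha,\qquad \area(\Sigma_k\cap B_{1/2})<2\alpha.
\]
Here and below, $c$ and $C$ do not depend on $\alpha$ until $\alpha$ is fixed. The function $\min\{d_W(x,\cdot),1\}$ is $1$-Lipschitz on $\Sigma_k$. Smoothing it and using the coarea formula, we find a compact smooth domain $U\subset\Sigma_k$ with
\[
\Sigma_k\cap B_{1/4}\subset U\subset B_{1/2},\qquad \vol_{m-2}(\partial U)\le C\alpha.
\]

The boundary of a thin tubular neighborhood of $U$ in $M$ is a $C^{1,1}$ hypersurface. It consists of two parallel copies of $U$ and a half tube around $\partial U$. As the thickness tends to zero, its area tends to $2\area(U)$ and its total absolute mean curvature tends to $2\int_U|H|+\pi\vol_{m-2}(\partial U)$. After smoothing it, we obtain a compact smooth domain $E$ with $U\subset E\subset B(x,1)$ and
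\be\label{thin}
\area(\partial E)\le5\alpha,\qquad \int_{\partial E}|H|\le2\int_U|H|+C\alpha.
\ee

If $\phi$ is a competitor for $\capa(E)$, then $\int\phi\le C\int|\nabla\phi|$ by (\ref{sob-S}) and H\"older's inequality. So (\ref{trace}), whose constant does not increase under our rescaling, gives
\[
\area(U)\le C\capa(E)+o(1)\qquad\text{as } k\to\infty.
\]
Thus $\capa(E)\ge c\alpha$ for large $k$. Proposition~\ref{minkowski} applies with radius $(5\alpha)^{1/(m-1)}$ and $L=C$. Together with (\ref{thin}) it yields
\[
c\,\alpha^{\frac{m-2}{m-1}}\le2\int_U|H|+C\alpha.
\]
Fixing $\alpha$ small, we get $\int_U|H|\ge c$. In the original units this says $\mathcal Q(B_{2r})\ge c\,v(2r)/(2r)^2$.

\emph{Step 3: Covering.} For (1), put $\mu=\vare^{-1}\vol+\mathcal A$ and $s=m-1$. For (2), put $\mu=\vare^{-2}\vol+\vare^{-1}\mathcal A+\mathcal Q$ and $s=m-2$. By Steps 1 and 2 and (\ref{v-lower}), every $x\in W$ has a radius $r_x\le\vare$ with
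\[
\mu(B_W(x,r_x))\ge c\,r_x^s.
\]
By Vitali's lemma there is a disjoint family of these balls whose fivefold enlargements cover $W$. Finite additivity gives $\sum r_{x_i}^s\le C\mu(W)$ for this family. This proves (1), and proves (2) with $\Lambda=C\Lambda_0$.
\end{proof}

\subsection{From Content to Compactness}

\begin{lem}\label{one-content}
Let $W\subset M$ be open and connected, with $\HH^1_\vare(W,d_W)\le K$. Then $W$ is covered by $n\le\max\{1,2K/\vare\}$ intrinsic balls of radius $5\vare$, and $\diam(W,d_W)\le10n\vare$.
\end{lem}

\begin{proof}
Let $y_1,\dots,y_n$ be $5\vare$ separated for $d_W$, with $n\ge2$. Take any cover of $W$ by intrinsic balls of radius at most $\vare$. The function $d_W(y_i,\cdot)$ maps $B_W(y_i,\vare)$ onto $[0,\vare)$. So the radii of the balls in the cover that meet $B_W(y_i,\vare)$ add up to at least $\vare/2$. No ball of the cover meets two of the $B_W(y_i,\vare)$. Hence $n\le2K/\vare$. A maximal separated set gives the required cover, and the diameter bound follows because $W$ is connected.
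\end{proof}

We can now prove Theorem~\ref{main-thm}.

\begin{proof}
By Lemma~\ref{theta-bound}, Theorem~\ref{content-thm} applies to $\Omega=M_j^1$ with $\Theta\le C^{1+D}$. When $m=2$, Theorem~\ref{content-thm}(1), Lemma~\ref{one-content} and Gromov's criterion give (1).

Let $m\ge3$, and let $\Lambda_j$ be the function given by Theorem~\ref{content-thm}(2) for $M_j$. By Fatou's lemma, $\liminf_j\Lambda_j(t)<\infty$ for almost every $t>1$. So for almost every $t$ there are a subsequence and a finite function $K$ such that
\be\label{uniform}
\HH^a_\vare(M_j^t,d_{M_j^t})<K(\vare)\qquad\text{for all } \vare\in(0,1],
\ee
with $a=m-2$. With $a=m-1$, (\ref{uniform}) holds for every $t\ge1$. When $m=3$, applying Lemma~\ref{one-content} to each component gives (2).

For (3), assume (\ref{uniform}) and let $s>a$. For each $j$ and each $n\ge1$, cover $M_j^t$ by intrinsic balls of radii $r_i\le2^{-n}$ with $\sum r_i^a\le K(2^{-n})$. Choose $\tau_n>0$ with $K(2^{-n})\tau_n^{s-a}\le2^{-n}\eta$. Let $Z_j$ be the union, over all $n$, of the balls in the $n$th cover whose radius is less than $\tau_n$. Then $\HH^s_\infty(Z_j,d_{M_j^t})\le\eta$. For each $n$, the set $M_j^t\setminus Z_j$ is covered by at most $K(2^{-n})\tau_n^{-a}$ balls of radius $2^{-n}$. Gromov's criterion completes the proof.
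\end{proof}

\section{Surfaces without a Diameter Bound}\label{sect-surfaces}

In this section $M$ is an open surface with nonnegative curvature and $\vol(M)\le V$. It is convenient to scale so that $\delta=100$. By Theorem~\ref{content-thm}(1), Lemma~\ref{one-content} and Gromov's criterion, Theorem~\ref{surface-thm} follows from the next proposition.

\begin{prop}\label{no-collapse}
Suppose (\ref{V-theta}) holds, and let $\Omega$ be the component of $M^{100}$ containing $q$. Then $v(x,50)\ge c(V,\theta)>0$ for all $x\in\Omega$. In particular $\Theta(\Omega)\le V/c(V,\theta)$.
\end{prop}

We need two lemmas. The first is the volume growth argument of Calabi and Yau \cite{Yau}. The second uses the Gauss-Bonnet theorem on distance circles, as in Hartman \cite{Hartman}.

\begin{lem}\label{CY}
If $v(y,50)\ge\eta$ and $d_M(p,y)+50\le\rho(p)$, then
\[
d_M(p,y)\le\ell_0:=\max\{100,\,800V/\eta\}.
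\]
\end{lem}

\begin{proof}
If $\ell=d_M(p,y)\ge100$, Bishop-Gromov comparison gives
\[
\eta\le v(p,\ell+50)-v(p,\ell-50)\le\frac{200\ell}{(\ell-50)^2}V\le\frac{800V}{\ell}.\qedhere
\]
\end{proof}

\begin{lem}\label{tube}
There is an absolute constant $\eta_0>0$ with the following property. If $y\in M^{100}$ and $v(y,50)\le\eta_0$, then there is a compact smooth domain $P$ with $B(y,9)\subset P\subset B(y,10)$ whose boundary consists of at most two curves, each of length less than $1$.
\end{lem}

\begin{proof}
In the open surface $M\setminus\{y\}$, the distance to the boundary equals $d_M(y,\cdot)$ on $B(y,20)$. Apply Lemma~\ref{smoothing}, scaled by $9$, to this surface and the set $A=\{9<d_M(y,\cdot)<10\}$. Here $\vol(G)\le\eta_0$. By part (b) and the coarea formula, there are $k$ and $t\in\mathcal T\cap(9.2,9.8)$ such that $|\rho_k-d_M(y,\cdot)|<0.1$ on $A$ and
\[
\int_{\Sigma_k^t\cap A}(1+|H|)\le C\eta_0<1.
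\]
The set $B(y,9.1)\cup\{z\in A:\rho_k(z)\le t\}$ is a compact surface with boundary $\Sigma_k^t\cap A$. Let $P$ be its component containing $y$. By Gauss-Bonnet, $2\pi\chi(P)>-1$. So $\chi(P)\ge0$, and $P$ has at most two boundary curves.
\end{proof}

We now prove Proposition~\ref{no-collapse}.

\begin{proof}
Let $\eta=\min\{\eta_0,2500\,\theta\}$, so that $v(q,50)\ge\eta$. Note that
\be\label{step}
v(y,50)\le v(y',60)\le2v(y',50)\qquad\text{if } y,y'\in\Omega,\ d_M(y,y')\le10.
\ee
If $\partial M=\emptyset$, then $d_M(x,q)\le\ell_0$ by Lemma~\ref{CY}, and (\ref{step}) finishes the proof. So assume $\partial M\ne\emptyset$ and $v(x,50)<\eta$.

Join $q$ to $x$ by a curve in $\Omega$. Let $y_0$ be the last point of the curve at which $v(\cdot,50)=\eta$. As long as $d_M(y_i,x)\ge10$, let $y_{i+1}$ be the last point of the curve in $\bar B(y_i,10)$. The points obtained are $10$ separated, so the process ends at some $y_n$ with $d_M(y_n,x)<10$. Consecutive points are at distance exactly $10$. By (\ref{step}), $v(x,50)\ge2^{-n-1}\eta$. It remains to bound $n$.

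Write $a_i=\rho(y_i)$. For $0<i<n$, let $P_i$ be the domain given by Lemma~\ref{tube} at $y_i$. A minimizing geodesic from $y_i$ to $y_{i\pm1}$ crosses $\partial P_i$ within distance $1$ of $y_{i\pm1}$. The boundary curve it crosses therefore lies in $B(y_{i\pm1},2)$. These two balls are disjoint, so the two curves make up all of $\partial P_i$.

An exit ray passing through $B(y_i,2)$ must later cross $\partial P_i$, after traveling a distance of at least $7$. We conclude the following.
\begin{itemize}
\item[$(*)$] If $0<i<n$, an exit ray through $B(y_i,2)$ later passes through $B(y_{i'},2)$ for some $i'=i\pm1$ with $a_{i'}\le a_i-3$.
\end{itemize}

Choose $l$ with $a_l$ maximal. Applying $(*)$ inductively, starting next to $l$, gives
\[
a_{i-1}\le a_i-3\ \text{ for } 0<i<l,\qquad a_{i+1}\le a_i-3\ \text{ for } l<i<n.
\]
Hence $n\le2+2a_l/3$, and it suffices to bound $a_l$.

Let $p$ be the point at distance $(a_0-50)/2$ along an exit ray from $y_0$. Lemma~\ref{CY} gives $a_0\le50+2\ell_0$, which settles the case $l=0$. If $l\ge1$, then by $(*)$ an exit ray from $y_{l-1}$ passes successively through the balls $B(y_i,2)$ for $i=l-1,\dots,0$. So
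\[
d_M(y_{l-1},y_0)\le a_{l-1}-a_0+4\le a_{l-1}-50.
\]
By Lemma~\ref{CY}, $d_M(y_{l-1},y_0)\le\ell_0$. Therefore $a_l\le a_0+\ell_0+10\le60+3\ell_0$.
\end{proof}

\begin{rmrk}
None of the remaining hypotheses of Theorem~\ref{surface-thm} can be dropped. Long flat cylinders show that both conditions in (\ref{V-theta}) are needed. A hyperbolic surface with a cusp shows that a negative lower curvature bound is not enough.
\end{rmrk}

\section{Examples in Higher Dimensions}\label{sect-examples}

Here we construct the examples announced in the introduction.

\subsection{The Diameter Bound is Needed when $m\ge3$}

\begin{ex}\label{ex-cusp}
Let $n=m-1\ge2$. Let $X$ be the product of a flat torus of dimension $n-2$ and a complete noncompact surface of finite area and constant curvature $-2/n$. Set
\be
M=(-1,1)\times X,\qquad g=dr^2+f(r)^2g_X,\qquad f=(1-r^2)^{1/n}.
\ee
Then $M$ has the properties stated in Example~\ref{intro-cusp}.
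\end{ex}

\begin{proof}
The Ricci tensor has no mixed terms, and $\Ric(\partial_r,\partial_r)=-nf''/f\ge0$. For a unit vector $u$ tangent to $X$,
\[
\Ric(u,u)\ge-\frac{2}{nf^2}-\frac{(f^n)''}{nf^n}=\frac2n\big(f^{-n}-f^{-2}\big)\ge0.
\]
The volume is $\frac43\vol(X)$. Since $f\to0$ as $r\to\pm1$, the boundary consists of two points. So $\diam(M)\le2$ and $\rho=1-|r|$. Thus $M^\delta=\{|r|<1-\delta\}$ is connected, and (\ref{V-theta}) holds for some $V$ and $\theta$.

Choose infinitely many points $x_i\in X$ that are $2$ separated. A curve from $(0,x_i)$ to $(0,x_{i'})$ either reaches $|r|=1/2$ or stays where $f\ge1/2$. In both cases its length is at least $1$.
\end{proof}

\subsection{Euclidean Domains}

Let $m\ge3$, and write points of $\E^m$ as $(u,z)$ with $u=(x,y)\in\R^{m-2}\times\R$.

\begin{lem}\label{domains}
Let $\phi:\R^{m-2}\to[0,2]$ have bounded $C^{1,1}$ norm. There are $b\in(0,1)$, depending only on $m$ and this norm, and a domain $M\subset(-5,5)^m$ containing a ball of radius greater than $1$, such that:
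\begin{enumerate}
\item $\diam(M^t,d_{M^t})\le C(m)$ for $0<t<\sqrt{1+b}$;
\item if $\tau\in[0,1)$, $t=\sqrt{1+b\tau}$, and $\{\phi>\tau\}$ has infinitely many components meeting $[-1,1]^{m-2}$, then $(M^t,d_{M^t})$ is not totally bounded.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a smooth nonincreasing function $\omega$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Let $\psi(u)=b(\phi(x)+\omega(y))$, with $b$ so small that $\psi$, $|\nabla\psi|$ and $|\Hess\psi|$ are at most $1$. Set $R=\sqrt{1+\psi}$ and
\[
O=\bigcup_{u\in\R^{m-1}}B\big((u,0),R(u)\big),\qquad M=O\cap\{|u|_\infty<5\}.
\]

Given $u_0$, let $u'=u_0-\nabla\psi(u_0)/2$. The concave function $R(u)^2-|u-u'|^2$ has its maximum at $u_0$, and the maximum value is a positive number $z^2$. So $(u',z)$ lies outside $O$, at distance $R(u_0)$ from $(u_0,0)$. It follows that
\[
\rho(u,0)=\min\{R(u),\,5-|u|_\infty\}.
\]
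Vertical lines meet $M$ in intervals symmetric about $z=0$, so $\rho(u,z)$ is nonincreasing in $|z|$. Thus $M^t$ retracts along vertical segments onto
\[
\{(u,0):\ |u|_\infty<5-t,\ R(u)>t\}.
\]
For $t<\sqrt{1+b}$, each point of this set is joined within it, by a segment in the $-y$ direction, to the convex part where $y\le-1$. This proves (1). Also $\rho>1$ at the point $x=0$, $y=-2$, $z=0$.

In (2), the condition $R>t$ reads $\phi(x)>\tau$ when $y\ge0$. Choose points $x_i\in[-1,1]^{m-2}$ in different components of $\{\phi>\tau\}$. A curve in $M^t$ joining two of the points $(x_i,1,0)$ must reach $y<0$, so its length is at least $2$.
\end{proof}

\begin{ex}\label{ex-one-level}
Let $m\ge3$. Take $\phi(x)=x_1^6\sin^2(1/x_1)$, multiplied by a cutoff function of $x_1$ that equals $1$ near $0$. Then $\{\phi>0\}$ has infinitely many components, and $(M^1,d_{M^1})$ is not totally bounded. The domain $M$ satisfies (\ref{V-theta}) and (\ref{diam}) for every $\delta\le1$. So exceptional values of $t$ do occur in Theorem~\ref{main-thm}(2).
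\end{ex}

\begin{ex}\label{ex-exponent}
Let $m\ge3$ and $1\le s<m-1$. Take $\phi(x)=n^{-2}\sum_{a\in\mathbb Z^{m-2}}\chi(nx-a)$, where $\chi$ is a bump function supported in the open unit cube. These functions are uniformly bounded in $C^{1,1}$, so the resulting domains lie in a single class $\mathcal M^{m,1,D}_0$.

The part of $M^1$ with $z=0$ and $1<y<2$ has $(m-1)$ dimensional measure at least $c$. An intrinsic ball of radius $r\le1/2$ meets it in a set of measure at most
\[
Cr\min\{r,1/n\}^{m-2}\le Cr^sn^{s-m+1}.
\]
Hence $\HH^s_{1/2}(M^1,d_{M^1})\ge c\,n^{m-1-s}$, which is unbounded as $n\to\infty$.
\end{ex}

The last example is a variant of the constructions of Whitney \cite{Whitney} and Ferry \cite{Ferry}.

\begin{ex}\label{ex-all-levels}
There is a $C^{1,1}$ function $\phi:\R^3\to[0,2]$, supported in a unit cube about the origin, such that $\{\phi>\tau\}$ has infinitely many components for every $\tau\in[0,1)$. For $m\ge5$ we regard it as a function on $\R^{m-2}$. Lemma~\ref{domains} then gives a domain for which $(M^t,d_{M^t})$ is bounded but not totally bounded for every $t\in[1,\sqrt{1+b})$.
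\end{ex}

\begin{proof}
Start with $Q_0=[-1/2,1/2]^3$. Given a cube of generation $i$, divide the concentric cube of half its side into $125$ equal cubes, its children. Cubes of generation $i$ then have side $10^{-i}$. Label the children of each cube with integers $n(Q)\in\{0,\dots,100\}$, using every label at least once.

Let $\chi:\R^3\to[0,1]$ be smooth, supported in the interior of $Q_0$, and equal to $1$ on $[-1/4,1/4]^3$. Let $\chi_Q$ be its translated and rescaled copy on $Q$. Define
\[
\phi=\sum_{i\ge1}100^{-i}\sum_{Q\text{ of generation } i}n(Q)\chi_Q.
\]
The Hessian of each term is bounded by $100\sup|\Hess\chi|$, and at each point at most one term has nonzero Hessian. So $\phi\in C^{1,1}$, and $0\le\phi\le100/99$.

Write $\tau=\sum n_i100^{-i}$ with $n_i\le99$, so that the partial sums $\tau_i$ satisfy $\tau_i\le\tau<\tau_i+100^{-i}$. Choose nested cubes $Q_0\supset Q_1\supset\cdots$, each a child of the previous one, with $n(Q_i)=n_i$. Let $Q_i'$ be a child of $Q_i$ with label $100$. On $\partial Q_i'$ we have $\phi=\tau_i\le\tau$. At the center of $Q_i'$ we have $\phi\ge\tau_i+100^{-i}>\tau$. The cubes $Q_i'$ have disjoint interiors, and each contains a component of $\{\phi>\tau\}$.
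\end{proof}

\begin{question}\label{q-four}
Does Theorem~\ref{main-thm}(2) hold when $m=4$? By Lemma~\ref{one-content}, it would be enough to lower the exponent $m-2$ in Theorem~\ref{content-thm}(2) to $m-3$.
\end{question}

\end{document}
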